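\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\core}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Hypocoercivity with a corrected test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the bound on the inverse of a hypocoercive generator that Bernard, Fathi, Levitt and Stoltz obtained with Schur complements. It combines the energy estimate with one explicit test function. The assumptions are unchanged, the constants are slightly better, and the norm of the reversal operator drops out. We also show how to dispense with the reversal symmetry, and that each coefficient in the bound is within a factor two of the best possible one.
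\end{abstract}

\section{Introduction}

The generator $\cL$ of a kinetic dynamics dissipates only the velocity variables. It is therefore not coercive, and its invertibility depends on the way transport couples velocities to positions. Bounds on $\cL^{-1}$ are of interest because they control the asymptotic variance of time averages~\cite{Bha82}.

\paragraph{Two model dynamics.}
With unit mass and temperature, the generators of Langevin dynamics and of randomized Hybrid Monte Carlo (a linear Boltzmann equation) are
\begin{equation}
  \label{eq:models}
  \cL = p\cdot\nabla_q - \nabla V(q)\cdot\nabla_p + \cS,
  \qquad
  \cS = \gamma(\Delta_p - p\cdot\nabla_p)
  \quad\text{or}\quad
  \cS = \gamma(\Pi_0-1).
\end{equation}
Here $\gamma>0$, and $\Pi_0$ averages over $p$ with respect to the standard Gaussian law. Both operators act on the centered functions of $L^2(\mu)$, where $\mu \propto \mathrm{e}^{-V(q)-|p|^2/2}\,dq\,dp$.

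\paragraph{Earlier work.}
We only recall the approaches closest to this note.
\begin{itemize}
\item The exponential decay of $\mathrm{e}^{t\cL}$ can be proved with a modified scalar product~\cite{Her06,Vil09,DMS15} or with a space-time Poincar\'e inequality~\cite{AAMN24,CLW23}. A bound on $\cL^{-1}$ follows by integration in time.
\item Bernard, Fathi, Levitt and Stoltz~\cite{BFLS22} estimate $\cL^{-1}$ directly. Their main result (Theorem~1 of the arXiv version) states, with the notation of Section~\ref{sec:abstract}, that
  \begin{equation}
    \label{eq:BFLS}
    \|\cL^{-1}\| \leq 2\left(\frac{\|\cS_{11}\|}{a^2} + \frac{\|\cR_{22}\|\,\|\cL_{21}\cA_{10}(\cA_{+0}^*\cA_{+0})^{-1}\|^2}{s}\right) + \frac3s.
  \end{equation}
  Their method is reviewed in~\cite{Sto21} and used in~\cite{Bla26}.
\item The number $\inf\|\cL u\|/\|u\|$, which equals $\|\cL^{-1}\|^{-1}$ when $\cL$ is invertible, is studied under the name of singular value gap in~\cite{Cha23,Xu26,EL26}. Eberle and L\"orler~\cite{EL26} bound it from below by splitting the space into two components and restricting the forms $-\langle\cL u,u\rangle$ and $\|\cL u\|^2$ to one of them. Their framework allows $\Pi_0\cL\Pi_0\neq0$, which we do not.
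\end{itemize}

\paragraph{Motivation.}
The proof of~\eqref{eq:BFLS} in~\cite{BFLS22} inverts the blocks $\cL_{++}$ and $\cL_{22}$ and forms two nested Schur complements. It then factors one of them through the square root of the symmetric part of $-\cL_{++}^{-1}$, and estimates the four blocks of $\cL^{-1}$. We are not aware of another proof of~\eqref{eq:BFLS}. Our aim is to obtain it without any of these steps.

\paragraph{Corrected test functions.}
For both models~\eqref{eq:models} and a smooth function $\varphi(q)$,
\begin{equation}
  \label{eq:example}
  \cL\big(\gamma\varphi + p\cdot\nabla\varphi\big) = \big(\Delta\varphi - \nabla V\cdot\nabla\varphi\big) + \big(p\otimes p-\mathrm{Id}\big):\nabla^2\varphi.
\end{equation}
The first term on the right can be any centered function $\psi(q)$, and the second has average zero in~$p$. We can thus solve $\cL v=\psi$ up to an error lying in the directions which are dissipated. Testing against $v$ bounds $\Pi_0u$ in terms of $\cL^*u$ and $(1-\Pi_0)u$, and the energy estimate bounds $(1-\Pi_0)u$.

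The ingredients are classical. The function in~\eqref{eq:example} is the start of the perturbed test function used for diffusion limits~\cite{PSV77,RXZ20}, and lifting a term through the off-diagonal block is standard for saddle-point problems~\cite{Bre74}. The abstract form of $p\cdot\nabla\varphi$ is used as a test function in the appendix of~\cite{BFLS22} and, after regularization, in~\cite{Her06,DMS15}. Bounding $\|\cL u\|$ from below through a two-component splitting is also the plan of~\cite{EL26}. The contribution of this note is to observe that adding the abstract form of the corrector $\gamma\varphi$ yields all of~\eqref{eq:BFLS} in a few lines.

\paragraph{Outline.}
Section~\ref{sec:abstract} contains the assumptions, the theorem and its proof, and relies on no result from the works above. Section~\ref{sec:applications} returns to the models~\eqref{eq:models}, removes the reversal symmetry and discusses the constants.

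\section{Abstract resolvent estimates}
\label{sec:abstract}

\subsection{Structure of the generator}

The setting and the five assumptions are those of~\cite{BFLS22}. We rederive the few consequences that we need.

Let $\cL$ be the generator of a strongly continuous semigroup on a real Hilbert space $\cH$, for instance the centered functions of $L^2(\mu)$. Let $\cS$ and $\cA$ be the closures of $(\cL+\cL^*)/2$ and $(\cL-\cL^*)/2$, and let $\core$ be a dense subspace which is a core for both. The identities $\cL=\cS+\cA$ and $\cL^*=\cS-\cA$ mean that $\cL$ and $\cL^*$ are the closures of these sums, defined on $D(\cS)\cap D(\cA)$.\footnote{Under Assumption~\ref{ass:R} below, the second identity follows from the first. The closure of $\cS-\cA$ is then the generator $\cR\cL\cR$. It is a restriction of the generator $\cL^*$, so the two coincide.} For orthogonal projectors $\Pi_\alpha$ with ranges $\cH_\alpha$, we write $T_{\alpha\beta}=\Pi_\alpha T\Pi_\beta:\cH_\beta\to\cH_\alpha$ and $u_\alpha=\Pi_\alpha u$.

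\begin{assumption}
  \label{ass:Pi}
  An orthogonal projector $\Pi_0$ leaves $\core$ invariant and satisfies $\Pi_0\cA\Pi_0=0$ and $\cS\Pi_0=\Pi_0\cS=0$. We set $\Pi_+=1-\Pi_0$.
\end{assumption}

\begin{assumption}
  \label{ass:micro}
  For some $s>0$, it holds $-\cS\geq s\Pi_+$.
\end{assumption}

Since $\langle\cA u,u\rangle=0$, taking closures gives the energy estimates
\begin{equation}
  \label{eq:energy}
  s\|u_+\|^2\leq-\langle\cL u,u\rangle \quad\text{on } D(\cL),
  \qquad
  s\|u_+\|^2\leq-\langle\cL^*u,u\rangle \quad\text{on } D(\cL^*).
\end{equation}

\begin{assumption}
  \label{ass:macro}
  For some $a>0$, it holds $\|\cA_{+0}\varphi\|\geq a\|\varphi\|$ for all $\varphi\in\core\cap\cH_0$.
\end{assumption}

The operator $\cA_{+0}$, closed from the dense subspace $\core\cap\cH_0$ of $\cH_0$, therefore has a closed range $\cH_1\subset\cH_+$. Let $\cH_2$ be the orthogonal complement of $\cH_1$ in $\cH_+$. Seen as a map onto $\cH_1$, the operator $\cA_{+0}$ is denoted by $\cA_{10}$, and $\|\cA_{10}^{-1}\|\leq1/a$. Assumption~\ref{ass:Pi} and the closedness of $\cL$ and $\cL^*$ give
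\begin{equation}
  \label{eq:L_on_H0}
  \cL\varphi=-\cL^*\varphi=\cA_{10}\varphi, \qquad \varphi\in D(\cA_{10}).
\end{equation}
We set $B=\cA_{10}(\cA_{+0}^*\cA_{+0})^{-1}:\cH_0\to\cH_1$. Then
\begin{equation}
  \label{eq:B}
  \langle B\psi,\cA_{10}\varphi\rangle=\langle\psi,\varphi\rangle, \qquad \psi\in\cH_0,\quad \varphi\in D(\cA_{10}),
\end{equation}
so that $B$ is the adjoint of $\cA_{10}^{-1}$ and $\|B\|\leq1/a$.

\begin{assumption}
  \label{ass:R}
  A bounded operator $\cR$ satisfies $\cR^2=1$, $\cR\Pi_0=\Pi_0\cR=\Pi_0$, $\cR\cS\cR=\cS$ and $\cR\cA\cR=-\cA$.
\end{assumption}

This gives $\cR\cL=\cL^*\cR$ and, by taking adjoints, $\cR^*\cL=\cL^*\cR^*$. Both $\cR$ and $\cR^*$ are the identity on $\cH_0$, so by~\eqref{eq:L_on_H0} both are minus the identity on $\cH_1$. Hence $\cR\Pi_1=\Pi_1\cR=-\Pi_1$. In particular, $\cR_{22}$ is an involution of $\cH_2$. Moreover, any $w\in\cH_1\cap D(\cL)$ lies in $D(\cL^*)$, with $\Pi_1\cL^*w=\Pi_1\cR\cL\cR w=\Pi_1\cL w$. Therefore
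\begin{equation}
  \label{eq:L11}
  \Pi_1\cL w=\cS_{11}w, \qquad w\in\cH_1\cap D(\cL).
\end{equation}

\begin{assumption}
  \label{ass:bounded}
  The operators $\cS_{11}$ and $K=\cL_{21}B=\cL_{21}\cA_{10}(\cA_{+0}^*\cA_{+0})^{-1}$ are bounded.
\end{assumption}

As usual, this means that they are densely defined and bounded on their domains. The domain of $K$ is $D(K)=\{\psi\in\cH_0 : B\psi\in D(\cL)\}$.

\subsection{Bound on the inverse}

\begin{theorem}
  \label{thm:main}
  Under Assumptions~\ref{ass:Pi} to~\ref{ass:bounded}, the operator $\cL$ is invertible on $\cH$, and
  \begin{equation}
    \label{eq:main}
    \|\cL^{-1}\|\leq\frac{2\|\cS_{11}\|}{a^2}+\frac{2+\|K\|^2}{s}.
  \end{equation}
  In particular, \eqref{eq:BFLS} holds.
\end{theorem}

\begin{proof}
  Set $\sigma=\|\cS_{11}\|/a^2$ and $c=\sigma+1/(2s)$.

  \medskip\noindent\emph{The test function.}
  Let $\psi\in D(K)$ and $w=B\psi$. By~\eqref{eq:L_on_H0} and~\eqref{eq:B}, $\langle\cL w,\varphi\rangle=\langle w,\cL^*\varphi\rangle=-\langle\psi,\varphi\rangle$ for all $\varphi\in D(\cA_{10})$, so $\Pi_0\cL w=-\psi$. With~\eqref{eq:L11}, the decomposition of $\cL w$ along $\cH_0\oplus\cH_1\oplus\cH_2$ is
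  \[
    \cL w=-\psi+\cS_{11}w+K\psi.
  \]
  By~\eqref{eq:L_on_H0}, the middle term equals $\cL\chi$ for the corrector $\chi=\cA_{10}^{-1}\cS_{11}w\in\cH_0$. We have $\|\chi\|\leq\sigma\|\psi\|$, and~\eqref{eq:energy} gives $s\|w\|^2\leq-\langle\cS_{11}w,w\rangle\leq\sigma\|\psi\|^2$. Since $\chi\perp w$, the function $v=\chi-w$ satisfies
  \begin{equation}
    \label{eq:test}
    \cL v=\psi-K\psi,
    \qquad
    \|v\|\leq\sqrt{\sigma^2+\sigma/s}\,\|\psi\|\leq c\|\psi\|.
  \end{equation}

  \noindent\emph{The estimate.}
  Let $u\in D(\cL^*)$. Pairing~\eqref{eq:test} with $u$ gives $\langle u_0,\psi\rangle=\langle\cL^*u,v\rangle+\langle u_+,K\psi\rangle$. As $D(K)$ is dense in $\cH_0$,
  \[
    \|u_0\|\leq c\|\cL^*u\|+\|K\|\|u_+\|.
  \]
  Multiply by $2\|u_0\|$ and use $2\|K\|\|u_+\|\|u_0\|\leq\|u_0\|^2+\|K\|^2\|u_+\|^2$. This gives $\|u_0\|^2\leq2c\|\cL^*u\|\|u\|+\|K\|^2\|u_+\|^2$. Adding $\|u_+\|^2$ and using~\eqref{eq:energy},
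  \[
    \|u\|^2\leq2c\|\cL^*u\|\|u\|+\big(1+\|K\|^2\big)\|u_+\|^2
    \leq\left(2c+\frac{1+\|K\|^2}{s}\right)\|\cL^*u\|\|u\|.
  \]
  Thus $\|u\|\leq C\|\cL^*u\|$, where $C$ is the right-hand side of~\eqref{eq:main}.

  \medskip\noindent\emph{Conclusion.}
  The closed operator $\cL^*$ is therefore injective with closed range. This range is dense, because $\cL=\cR\cL^*\cR$ is injective too. Hence $\cL^*$ and $\cL$ are invertible, and $\|\cL^{-1}\|=\|(\cL^*)^{-1}\|\leq C$. Finally, \eqref{eq:main} implies~\eqref{eq:BFLS}: either $\cH_2=\{0\}$ and $K=0$, or the involution $\cR_{22}$ has norm at least~$1$.
\end{proof}

\begin{remark}
  Without the corrector, the term $\cS_{11}w$ would join the error $K\psi$, and the same computation would produce $\|\cS_{11}\|^2/(a^2s)$ in place of $\|\cS_{11}\|/a^2$. This loses the factor $\|\cS_{11}\|/s$, which the assumptions do not control.
\end{remark}

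\section{Applications and extensions}
\label{sec:applications}

\subsection{Langevin dynamics and the linear Boltzmann equation}

For the models~\eqref{eq:models}, let $\varphi$ solve $\Delta\varphi-\nabla V\cdot\nabla\varphi=\psi$. Then $w=-p\cdot\nabla\varphi$ and $\chi=\gamma\varphi$, so the identity in~\eqref{eq:test} is exactly~\eqref{eq:example}.

Suppose that $V$ is smooth, that the probability measure $\nu\propto\mathrm{e}^{-V}dq$ on $\R^d$ satisfies the Poincar\'e inequality $\rho\,\mathrm{Var}_\nu(\varphi)\leq\|\nabla\varphi\|_{L^2(\nu)}^2$ with $\rho>0$, and that
\[
  \nabla^2V\geq-M\,\mathrm{Id},
  \qquad
  \Delta V\leq M'+\tfrac12|\nabla V|^2,
  \qquad
  |\nabla^2V|\leq M'(1+|\nabla V|)
\]
for some $M,M'\geq0$. It is checked in~\cite[Section~3]{BFLS22} that the five assumptions then hold for both models, with $s=\|\cS_{11}\|=\gamma$, $a^2=\rho$ and $\|K\|^2\leq2(1+M/\rho)$. Theorem~\ref{thm:main} gives
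\[
  \|\cL^{-1}\|\leq\frac{2\gamma}{\rho}+\frac1\gamma\left(4+\frac{2M}{\rho}\right),
\]
whereas~\eqref{eq:BFLS} gives $7+4M/\rho$ in the last bracket.

\subsection{Generators without reversal symmetry}

The proof of~\eqref{eq:main} uses Assumption~\ref{ass:R} only for~\eqref{eq:L11} and for the injectivity of $\cL$. Both uses can be avoided.

\begin{prop}
  Suppose that Assumptions~\ref{ass:Pi} to~\ref{ass:macro} hold, and that $\cL_{11}$ and $K$ are bounded. Then $\cL$ is invertible, and~\eqref{eq:main} holds with $\|\cL_{11}\|$ in place of $\|\cS_{11}\|$.
\end{prop}

\begin{proof}
  The first two steps of the proof of Theorem~\ref{thm:main} apply verbatim with $\cL_{11}$ in place of $\cS_{11}$. It remains to see that $\cL$ is injective. If $\cL u=0$, then~\eqref{eq:energy} gives, for all $v\in D(\cL)$ and $t\in\R$,
  \[
    0\geq\langle\cL(u+tv),u+tv\rangle=t\langle\cL v,u\rangle+t^2\langle\cL v,v\rangle.
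  \]
  Hence $\langle\cL v,u\rangle=0$ for all such $v$. This means that $\cL^*u=0$, so $u=0$.
\end{proof}

\subsection{Sharpness of the constants}

Take $\cH=\R^3$, with $\Pi_0$ the projector onto the first coordinate and $\cR=\mathrm{diag}(1,-1,1)$. For $k\geq0$ and $z=(k,0,1)^T$, consider
\[
  \cL=\begin{pmatrix}0&-a&0\\ a&-s&-ka\\ 0&ka&-s\end{pmatrix},
  \qquad
  \cL^{-1}=\frac1{a^2}\begin{pmatrix}-s&a&0\\ -a&0&0\\ 0&0&0\end{pmatrix}-\frac1s\,zz^T.
\]
All the assumptions hold, with $\|\cS_{11}\|=s$ and $\|K\|=k$. The first diagonal entry shows that $\|\cL^{-1}\|\geq s/a^2$, and $\|\cL^{-1}\|\to(1+k^2)/s$ as $a\to\infty$. Letting $a\to0$ and $a\to\infty$, we see that any general bound of the form
\[
  \|\cL^{-1}\|\leq c_1\frac{\|\cS_{11}\|}{a^2}+\frac{c_2+c_3\|K\|^2}{s}
\]
requires $c_1,c_2,c_3\geq1$. Theorem~\ref{thm:main} provides $(c_1,c_2,c_3)=(2,2,1)$.

\end{document}
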